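\documentclass[pre,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lat}{\lambda_{\rm AT}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Exact freezing line and non-linear susceptibility in cluster spin glasses with random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field spin glass of ferromagnetic Ising clusters in which every spin feels its own random field (RF), Gaussian with width $\Delta$. No replica ansatz is made. We prove that no distribution of fields can break replica symmetry above the zero-field freezing temperature $T_0$. For every cluster, the de Almeida--Thouless (AT) line is the exact phase boundary at weak and at strong RF. For strongly coupled clusters it is exact at all $\Delta$. Some restriction is necessary: we construct a ferromagnetic cluster for which replica symmetry is broken although an AT-stable solution exists. We also locate the freezing temperature $T_f$ and the maximum $T^*$ of the non-linear susceptibility $\chi_3$. At weak RF, $T_0-T_f\propto\Delta^{2/3}$, $T^*=T_0+O(\Delta^2)$, and the peak of $\chi_3$ has a universal shape with height $\propto1/\Delta$. At strong RF, $T^*/T_f\to18/\pi^2$ for every cluster, while the specific heat maximum moves to $T^{**}\propto\Delta$. In both regimes the free energy is analytic for all $T>T_f$, so the interval $T_f<T<T^*$ carries no Griffiths singularity.
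\end{abstract}
\maketitle

\section{Introduction}

A transverse field turns the divergence of the non-linear susceptibility $\chi_3$ of LiHo$_x$Y$_{1-x}$F$_4$ into a rounded peak \cite{Exp}. This has been attributed to longitudinal random fields (RFs) generated by the off-diagonal dipolar couplings \cite{RF}. The Sherrington--Kirkpatrick (SK) model with RFs reproduces the rounding \cite{Morais}. It lacks, however, the broad maximum that the specific heat $C_{\rm m}$ of a spin glass (SG) shows above the transition even without fields. That maximum appears when single spins are replaced by clusters, as proposed by Soukoulis and Levin \cite{SL}.

Romitti, Zimmer, Morais and Magalhaes \cite{Romitti} combined clusters and RFs. They solved the replica equations numerically, with one step of replica symmetry breaking (RSB), for clusters of four and eight spins and $\Delta/J\le0.5$. They found three temperatures $T_f<T^*<T^{**}$, which mark the freezing, the maximum of $\chi_3$ and the maximum of $C_{\rm m}$. They identified $T_f$ with the de Almeida--Thouless (AT) line \cite{AT} for all $\Delta$, and suggested that $T_f<T<T^*$ might be a Griffiths phase.

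The AT condition tests only local stability, so it need not give the true transition. For single Ising spins it does. This was proved by Chen for a centered Gaussian field \cite{Chen} and recently by Lopatto for a uniform field \cite{Lopatto}. It can fail for mixed $p$-spin interactions \cite{MS}, and first-order transitions occur for spins of variable length \cite{GS}. For such spins the Parisi formula is known \cite{Pan,CI}, as are high-temperature results \cite{ACx}. The model of Ref.~\cite{Romitti} has a further difficulty. The fields inside a cluster have both signs, so the law of the cluster moment is random and asymmetric, and the Griffiths--Hurst--Sherman (GHS) inequality \cite{GHS} does not apply to it. We know of no earlier exact determination of its phase boundary for $\Delta>0$.

Our aim is to obtain this phase diagram from the exact free energy, for clusters of any size and shape. The main tool is a bound on the solution of the Parisi equation. We obtain it by propagating the inequality of Ding, Song and Sun (DSS) \cite{DSS} with a two-point maximum principle. That technique comes from the theory of parabolic equations \cite{Mod}, and a maximum principle has recently been used to prove the DSS inequality itself \cite{Ho}.

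Section~\ref{model} defines the model and recalls its free energy. Section~\ref{res} states the results, and Sec.~\ref{conc} discusses them. The proofs are in Appendices~\ref{A}--\ref{E}.

\section{Model}\label{model}

There are $N$ clusters of $n$ Ising spins $s_{\nu,i}=\pm1$, with moments $\sigma_\nu=\sum_is_{\nu,i}$ and Hamiltonian
\begin{equation}
H=-\sum_{\nu<\lambda}J_{\nu\lambda}\sigma_\nu\sigma_\lambda-\sum_\nu\Big[\sum_{i<j}K_{ij}s_{\nu,i}s_{\nu,j}+\sum_i(h_{\nu,i}+h)s_{\nu,i}\Big].
\end{equation}
The $J_{\nu\lambda}$ and $h_{\nu,i}$ are independent centered Gaussians with variances $J^2/N$ and $\Delta^2$. The couplings $K_{ij}\ge0$ are arbitrary. In Ref.~\cite{Romitti} they equal $J_1$ on the edges of a cube. We take $h=0$ unless stated otherwise, write $\beta=1/T$ and $b=\beta^2J^2$, and denote all non-thermal averages by $\E$.

The single-cluster problem is described by
\begin{equation}
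\psi(x,a)=\ln\sum_s\exp\Big[x\sigma+\frac a2\sigma^2+\beta\sum_{i<j}K_{ij}s_is_j+\beta\sum_i(h_i+h)s_i\Big].
\end{equation}
Its thermal average is $\langle\cdot\rangle$, and $\kappa_l=\partial_x^l\psi$ are the cumulants of $\sigma$. Note that $2\partial_a\psi=\kappa_2+\kappa_1^2$. We write $\psi_0$ for $\psi$ with $h_i=h=0$, and set $V(a)=\partial_x^2\psi_0(0,a)$.

Let $\mu$ be a probability measure on $[0,n^2]$ and $m(t)=\mu([0,t])$. For a trial self-overlap $\bar q$, let $\Phi$ solve
\begin{equation}
\Phi_t+\frac b2(\Phi_{xx}+m\Phi_x^2)=0,\qquad\Phi(n^2,x)=\psi\big(x,b(\bar q-n^2)\big).\label{pde}
\end{equation}
Above the support of $\mu$ one has $\Phi(t,x)=\psi(x,b(\bar q-t))$. The free energy per cluster, for $N\to\infty$, is
\begin{equation}
-\beta f=\max_{\bar q}\min_\mu\cP(\bar q,\mu),\qquad\cP=\E\Phi(0,0)+\frac b4\Big(\int t^2d\mu-\bar q^2\Big).\label{parisi}
\end{equation}
This is the Parisi formula for bounded spins \cite{Pan} with a random single-site potential. In detail, let $R=N^{-1}\sum_\nu\sigma_\nu^2$ and add $Nb(\bar qR/2-R^2/4)$ to $-\beta H$. By Proposition 2.1 of Ref.~\cite{CI}, $N^{-1}\E\ln Z$ then tends to $\min_\mu\cP+b\bar q^2/4$, which is therefore convex in $\bar q$. Unbounded fields are included by truncation. Equation~(\ref{parisi}) follows from $R^2/4=\max_{\bar q}(\bar qR/2-\bar q^2/4)$.

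We call an optimal pair $(\bar q,\mu)$ an \emph{equilibrium}. It is replica symmetric (RS) if $\mu$ is a point mass $\delta_q$.

We use the standard properties of Eq.~(\ref{pde}) \cite{PDE}, whose proofs need only a strictly convex terminal condition with bounded derivatives. Let $dX_t=bm\Phi_xdt+\sqrt b\,dW_t$, with $X_0=0$ and $W$ a Brownian motion, and let $\Gamma(t)=\E\Phi_x^2(t,X_t)$. It\^o's formula gives
\begin{equation}
\Gamma'=b\,\E\Phi_{xx}^2,\qquad\Gamma''=b^2\,\E(\Phi_{xxx}^2-2m\Phi_{xx}^3),\qquad\frac{d}{dt}\E\Phi_{xx}=-m\Gamma'.\label{ito}
\end{equation}
The quantities $\cP$, $\Gamma$ and $\Gamma'$ depend continuously on $\mu$ and on the parameters. The functional $\cP$ is strictly convex in $\mu$. A measure is its minimizer if and only if it is supported on the global minima of
\begin{equation}
G(t)=\int_0^t[t'-\Gamma(t')]\,dt'.\label{G}
\end{equation}

For $\mu=\delta_q$ and $v=\bar q-q$ the functional becomes
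\begin{equation}
F(q,v)=\E\psi(\sqrt{bq}\,z,bv)-\frac b4(v^2+2qv),
\end{equation}
with $z$ a standard Gaussian. An \emph{RS solution} solves the first two equations in
\begin{equation}
q=\E\kappa_1^2,\qquad v=\E\kappa_2,\qquad\lat=1-b\,\E\kappa_2^2.\label{rs}
\end{equation}
We call it \emph{stable} if $\lat\ge0$. Every RS equilibrium is a stable solution (Appendix~\ref{A}). The question is whether the converse holds.

The Hessian of $F$ is
\begin{equation}
\frac b2\begin{pmatrix}A_1&A_2-1\\A_2-1&A_3-1\end{pmatrix},\qquad A_1=\frac b2\E\kappa_4,\quad A_2=\frac b2\E\,\partial_x^2\langle\sigma^2\rangle,\quad A_3=\frac b2\E\Var(\sigma^2),\label{hess}
\end{equation}
where $\Var$ is the thermal variance. Let $D=(1-A_2)^2+A_1(1-A_3)$. To second order in $y=\beta h$, a uniform field acts on the averages in Eq.~(\ref{rs}) like an increment $y^2/b$ of $q$. Solving the linearized equations gives $\delta v=A_1y^2/(bD)$. The magnetization is $y(v+\delta v)-y^3\E\kappa_4/3+O(y^5)$. Hence, on an RS branch,
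\begin{equation}
\chi_3=\frac16\frac{\partial^4f}{\partial h^4}\Big|_{h=0}=-\frac{\beta^3}6\,\E\kappa_4\Big(\frac3D-2\Big).\label{chi3}
\end{equation}
Up to the sign convention, this is the expression found in Ref.~\cite{Romitti}.

\section{Results}\label{res}

By the Griffiths inequalities, $\beta JV(\beta J)$ increases strictly with $\beta$. So the equation
\begin{equation}
\beta J\,V(\beta J)=1\label{T0}
\end{equation}
has a single root $T_0$, and $nJ\le T_0\le n^2J$. It is the zero-field freezing temperature of the replica theory \cite{SL}. Our first result says that fields can never raise it.

\begin{theorem}\label{t1}
For $T\ge T_0$ every equilibrium is RS. This holds for any $h$ and any integrable joint law of the fields $(h_1,\dots,h_n)$, drawn independently for each cluster. Without fields, no equilibrium is RS for $T<T_0$.
\end{theorem}

The theorem excludes discontinuous as well as continuous RSB transitions. The next result identifies the phase boundary.

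\begin{theorem}\label{t2}
There are constants $C_n$ and $C_n'$, depending only on $n$, and $\Delta_0>0$, depending on the cluster and on $J$, with the following property. Suppose that one of these conditions holds:

(a) $0<\Delta\le\Delta_0$;

(b) $\Delta\ge C_nJ$;

(c) the bonds with $K_{ij}\ge C_n'J$ connect the cluster, and $\Delta$ is arbitrary.

\noindent Then, at every temperature, a stable RS solution is the unique equilibrium. Thus replica symmetry holds if and only if a stable solution exists. In cases (a) and (b), $f$ is real analytic in $(T,h)$ near every point where this solution has $\lat>0$.
\end{theorem}

In particular, Eq.~(\ref{chi3}) gives the true susceptibility in cases (a) and (b). We write $T^*$ and $T^{**}$ for points where $\chi_3$ and $C_{\rm m}$ attain their maxima over the RS phase.

At weak RF the cluster enters through three numbers, evaluated without fields at $T=T_0$, $x=0$ and $a=J/T_0$:
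\begin{equation}
k=-\frac{\kappa_4}{V^2},\qquad\gamma=\beta\frac{d}{d\beta}\big[\beta JV(\beta J)\big],\qquad\omega=\frac1V\sum_i\langle s_i\sigma\rangle^2.
\end{equation}
All three are positive. Define the scaling variables
\begin{equation}
\theta=\frac{2\gamma}k\Big(1-\frac T{T_0}\Big),\qquad\epsilon=\sqrt\omega\,\frac\Delta{T_0}.
\end{equation}

\begin{theorem}\label{t3}
For small $\Delta>0$, replica symmetry holds exactly for $T\ge T_f$, where
\begin{equation}
\theta(T_f)=(3\epsilon^2/k^2)^{1/3}\,[1+O(\epsilon^{2/3})].\label{weakTf}
\end{equation}
For $T>T_f$ near $T_0$,
\begin{equation}
\chi_3=\frac{1+O(|\theta|+\epsilon)}{2T_0J^2\sqrt{\theta^2+2\epsilon^2}}.\label{shape}
\end{equation}
The maximum of $\chi_3$ is unique and $T^*=T_0+O(\Delta^2)$. In particular $T_f<T^*$.
\end{theorem}

The peak thus has width of order $\Delta$, and it lies at the much larger distance $\Delta^{2/3}$ from the transition. Its height is of order $\Delta^{-1}$, whereas $\chi_3$ is only of order $\Delta^{-2/3}$ just above $T_f$.

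\begin{theorem}\label{t4}
Fix the cluster and $J$. For large $\Delta$, replica symmetry holds exactly for $T\ge T_f$. As $\Delta\to\infty$,
\begin{equation}
T_f\sim\frac{4nJ^2}{3\sqrt{2\pi}\,\Delta},\qquad\frac{T^*}{T_f}\to\frac{18}{\pi^2},\qquad\frac{T^{**}}\Delta\to t_*,
\end{equation}
where $t_*$ is the unique maximizer of $\E[(z/t)^2\sech^2(z/t)]$ over $t>0$.
\end{theorem}

The powers $\Delta^{2/3}$ and $1/\Delta$ in $T_f$ are familiar from stability calculations with single spins \cite{AT,Single}. Here they describe the true transition, for every cluster. Theorems~\ref{t3} and~\ref{t4} also show that $T^*-T_f$ is not monotonic in $\Delta$. It grows at first, as observed in Ref.~\cite{Romitti}, and eventually decays as $1/\Delta$.

One might expect ferromagnetic clusters in a Gaussian RF to obey the AT criterion without restriction. This is false.

\begin{theorem}\label{t5}
For every $\delta>0$ there are a ferromagnetic cluster and values of $J,\Delta,T$ such that an RS solution has $\lat>1-\delta$ and $|D-1|<\delta$, but no equilibrium is RS.
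\end{theorem}

In this example, strongly bound blocks are pinned by their RFs and act on the remaining spins as a bimodal field. Bimodal fields can make a ferromagnetic transition first order \cite{Aharony}. The cluster then has a metastable state of large moment. The intercluster couplings stabilize this state, and a local stability test does not detect it.

\section{Conclusion}\label{conc}

We have proved two features of the phase diagram of Ref.~\cite{Romitti} for every ferromagnetic cluster at weak and strong RF: freezing occurs on the AT line, and $\chi_3$ peaks strictly above it. At strong RF the full ordering $T_f<T^*<T^{**}$ holds, with $T^*/T_f\to18/\pi^2$. In both regimes $T^*$ and $T^{**}$ are crossovers inside a single analytic phase. This excludes a thermodynamic Griffiths singularity there, but says nothing about slow dynamics.

Theorem~\ref{t1} and Theorem~\ref{t2}(c) hold at every field strength, and Theorem~\ref{t5} shows that the latter cannot extend to all clusters. We have not evaluated the constants in Theorem~\ref{t2}. We therefore do not claim that it covers the particular parameter values plotted in Ref.~\cite{Romitti}. Whether the AT line is exact for the eight-spin cube at all couplings and fields remains open.

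\appendix

\section{}\label{A}

This appendix derives the optimality conditions and proves Theorem~\ref{t1}.

\emph{Optimality conditions.} Let $(\bar q,\mu)$ be an equilibrium, and let $q_\pm$ be the extreme points of the support of $\mu$. Since $0\le\Gamma<n^2$, minimality of $G$ gives
\begin{equation}
\Gamma(t)=t,\qquad\Gamma'(t)\le1\qquad\text{on the support of }\mu.\label{opt}
\end{equation}
The function $\min_\mu\cP$ is convex in $\bar q$ up to a smooth term, so it is differentiable at its maximum. There it is touched from above by $\cP(\cdot,\mu)$, and hence $\partial_{\bar q}\cP=0$. This says that $\bar q=\E(\Phi_{xx}+\Phi_x^2)$ at $t=n^2$. By Eq.~(\ref{ito}) this average is constant on $[q_+,n^2]$, so $\bar q=q_++\E\Phi_{xx}(q_+,X_{q_+})$. For $\mu=\delta_q$ we obtain Eq.~(\ref{rs}) with $\lat\ge0$.

In general, integration by parts gives $\int_{q_-}^{q_+}m(\Gamma'-1)dt=-\int(\Gamma-t)d\mu=0$. By Eq.~(\ref{ito}), $\E\Phi_{xx}(q_-,X_{q_-})=\int_0^{\bar q}m\,dt$. Jensen's inequality and $\Gamma'(q_-)\le1$ now yield
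\begin{equation}
a(t):=b\int_t^{\bar q}m\,dt'\le\beta J\qquad(0\le t\le\bar q).\label{abound}
\end{equation}

\begin{lemma}\label{l1}
For every realization of the fields, all $x$ and all $t\le\bar q$, one has $\Phi_{xx}(t,x)\le V(a(t))$.
\end{lemma}

\emph{Proof.} Theorem 1.1 of Ref.~\cite{DSS} states that, in an Ising ferromagnet,
\[
\langle s_i\rangle_{\mathbf g+\mathbf y}-\langle s_i\rangle_{\mathbf g-\mathbf y}\le\langle s_i\rangle_{\mathbf y}-\langle s_i\rangle_{-\mathbf y}
\]
for arbitrary fields $\mathbf g$ and nonnegative fields $\mathbf y$. For $y\ge0$ define
\[
\phi_\pm=\Phi_x(t,x\pm y),\qquad\phi_0=\partial_y\psi_0(y,a(t)),\qquad Z=\phi_+-\phi_--2\phi_0.
\]
Then $Z=0$ at $y=0$. Since $\Phi(\bar q,x)=\psi(x,0)$, the DSS inequality gives $Z\le0$ at $t=\bar q$.

The term $a\sigma^2/2$ is ferromagnetic, so the GHS inequality gives $\partial_y^2\phi_0\le0$. As $m\le1$,
\[
-\partial_t\phi_0=\frac{bm}2\big(\partial_y^2\phi_0+2\phi_0\partial_y\phi_0\big)\ge\frac b2\partial_y^2\phi_0+bm\,\phi_0\partial_y\phi_0.
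\]
Combining this with the $x$ derivative of Eq.~(\ref{pde}), we find
\[
-Z_t\le\frac b2Z_{yy}+bm\Big[\frac{\phi_++\phi_-}2Z_x+\frac{\phi_+-\phi_-}2Z_y+(\partial_y\phi_0)Z\Big].
\]
The function $Z$ and all coefficients are bounded. The maximum principle gives $Z\le0$, first for step functions $m$ and then in general by continuity. Divide by $2y$ and let $y\to0$. $\square$

\emph{Proof of Theorem~\ref{t1}.} For $T\ge T_0$, Lemma~\ref{l1} and Eq.~(\ref{abound}) give $0\le\Phi_{xx}\le V(\beta J)\le1/(\beta J)$. So $\Gamma'\le1$ on $[0,\bar q]$. The inequality is strict for $t>0$, because $X_t$ has full support and the bounded function $\Phi_x$ cannot have constant positive slope. Thus $\Gamma(t)=t$ has at most one root in $[0,\bar q]$, and $\mu$ is a point mass.

Now remove the fields and consider any stable solution. If $q>0$, the Gaussian Poincar\'e inequality applies strictly to the odd, nonlinear function $\kappa_1$. It gives $q<bq\,\E\kappa_2^2\le q$, a contradiction. Hence $q=0$, $v=V(bv)$ and $v\le1/(\beta J)$.

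By the Lee--Yang theorem, $\langle e^{x\sigma}\rangle=\prod_l(1+x^2/x_l^2)$ with real $x_l$ \cite{Newman}. So $\kappa_4=-12\sum_lx_l^{-4}<0$ at $x=0$. Therefore $V'=V^2+\kappa_4/2<V^2$, and $1/V(a)+a$ is increasing. In the equation
\[
1/V(bv)+bv=1/v+bv,
\]
the right side decreases on $(0,1/(\beta J)]$ to the value $2\beta J$. There is thus at most one stable solution $v_0$. If it exists, then $1/V(\beta J)+\beta J\ge2\beta J$, that is, $T\ge T_0$. Also, $\beta Jv_0=1$ exactly when $T=T_0$. $\square$

\section{}\label{B}

Here we collect three tools. Below, $c$ and $C$ denote positive constants depending only on $n$.

\emph{A sufficient condition.} For a stable solution, let $\bar q=q+v$ and compute $\Gamma$ from $(\bar q,\delta_q)$.

\begin{lemma}\label{l2}
A stable solution is the unique equilibrium if

(i) $\Gamma(t)<t$ on $(q,\bar q]$, and

(ii) for every $\bar q'\ne\bar q$ in a set containing all maximizers of Eq.~(\ref{parisi}), some $q'$ gives $\cP(\bar q',\delta_{q'})<F(q,v)$.
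\end{lemma}

\emph{Proof.} On $[0,q]$ the function $\Gamma$ is convex by Eq.~(\ref{ito}), with $\Gamma(q)=q$ and $\Gamma'(q)\le1$. So $\Gamma\ge t$ there. For $t>\bar q$ we have $\Gamma\le\E(\Phi_x^2+\Phi_{xx})=\bar q<t$. With (i), $G$ is minimal at $q$, so $\min_\mu\cP(\bar q,\mu)=F(q,v)$. By (ii), no other $\bar q'$ is a maximizer. $\square$

\emph{Analyticity.} Suppose that the equilibrium is unique and RS, and that it satisfies (i), $\lat>0$ and $D\ne0$. For $T\ge T_0$, condition (i) is automatic by Appendix~\ref{A}. Then $q$ is the only minimum of $G$. By continuity, every equilibrium at nearby $(T,h)$ is supported in a small interval around $q$ on which $\Gamma'<1$. It is therefore RS, by Eq.~(\ref{opt}). For $\Delta>0$ the total fields have a nondegenerate Gaussian law, so $F$ is analytic in all its arguments. The implicit function theorem then shows that $f$ is analytic.

\emph{A lower bound on the temperature.} For $a\ge0$, the FKG and Harris inequalities give $\E\langle s_is_j\rangle\ge\E\langle s_i\rangle\langle s_j\rangle\ge0$. Hence
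\begin{equation}
\E\langle\sigma^2\rangle\ge n.\label{fkg}
\end{equation}
Suppose that $T\le\Delta+J$, and that $\Delta\ge J$ or $q\ge n/2$. We claim that, uniformly in the $K_{ij}$,
\begin{equation}
\E\kappa_2^2\ge cT/(\Delta+J).\label{low}
\end{equation}
Let $\bar h$ be the mean of the $h_i$. The variable $x'=\sqrt{bq}\,z+\beta\bar h$ is independent of the $h_i-\bar h$, and its standard deviation is comparable to $\beta(\Delta+J)$. With probability at least $c$, all $|h_i-\bar h|\le\Delta$. On that event the Griffiths inequality shows that $\kappa_1$ sweeps the interval $[-\tanh1,\tanh1]$ as $x'$ ranges over $|x'|\le\beta\Delta+1$. Since $\sigma$ lies on a lattice of spacing 2, $\kappa_2$ is at least the squared distance from $\kappa_1$ to that lattice. So $\int\kappa_2^2dx'=\int\kappa_2\,d\kappa_1\ge c$ over this range, which proves Eq.~(\ref{low}).

A stable solution has $v\le T/J$. If $T\le J/2$, Eq.~(\ref{fkg}) gives $q\ge n/2$, and Eq.~(\ref{low}) applies. Thus every stable solution satisfies
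\begin{equation}
T\ge cJ^2/(\Delta+J).\label{Tlow}
\end{equation}

\section{}\label{C}

We prove Theorems~\ref{t2}(a) and~\ref{t3}. Gaussian averages of the cumulants are smooth functions of $q\ge0$ and $\Delta^2\ge0$. We extend them smoothly across these boundaries.

\emph{Localization.} By Eq.~(\ref{Tlow}), stable solutions have $\beta$ in a compact interval. As $\Delta\to0$ they can accumulate only on the stable zero-field solutions $(0,v_0)$ of Appendix~\ref{A}. Fix a small $\delta>0$ and let $\Delta$ be small. For $T\le T_0-\delta$ there is then no stable solution.

For $T\ge T_0+\delta$ the zero-field solution has $\lat>0$ and
\[
D=(1-bv_0^2)(1-bv_0^2-b\kappa_4/2)>0.
\]
So it has a unique smooth continuation, with bounded $\chi_3$. This continuation is the equilibrium, by Theorem~\ref{t1}. It remains to study a neighborhood of $T=T_0$, $q=0$, $v=T_0/J$.

\emph{The RS branch.} Put $p=\beta Jq$. At the critical point, $\partial_v(\E\kappa_2-v)=-k/2\ne0$. Solving $v=\E\kappa_2$ gives
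\[
\beta Jv=1+\theta-p+O(p^2+\theta^2+\epsilon^2).
\]
With $v$ eliminated, define the smooth functions
\[
\mathcal H=\beta J(\E\kappa_1^2-q),\qquad\mathcal R=\beta J(\E\kappa_1^2-bq\,\E\kappa_2^2)=\mathcal H+p\lat.
\]
At $\Delta=0$, the Hermite expansion in $z$ reads
\[
\E\kappa_1^2=\sum_{l\ \rm odd}\frac{(bq)^l}{l!}(\E\kappa_{l+1})^2,\qquad bq\,\E\kappa_2^2=\sum_{l\ \rm odd}l\,\frac{(bq)^l}{l!}(\E\kappa_{l+1})^2.
\]
At $q=0$ one has $\E\kappa_1^2=\beta^2\Delta^2\sum_i\langle s_i\sigma\rangle^2+O(\Delta^4)$. It follows that
\begin{align}
\mathcal H&=\epsilon^2+2p(\theta-p)+O\big(|p|^3+|p|\theta^2+\epsilon^2(|p|+|\theta|+\epsilon^2)\big),\label{H}\\
\mathcal R&=\epsilon^2R_0-p^3R_1,\\
\lat&=2(p-\theta)+O(p^2+\theta^2+\epsilon^2),
\end{align}
where $R_0$ and $R_1$ are smooth and equal $1$ and $k^2/3$ at the origin.

For $\epsilon>0$, $\mathcal H$ is strictly concave in $p$ and positive at $p=0$. It has exactly one small positive root, which is the RS solution. There $D=-(1-A_2)\partial_p\mathcal H>0$.

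The conditions $\mathcal H=\lat=0$ are equivalent to $p=\epsilon^{2/3}(R_0/R_1)^{1/3}$ and $\lat=0$. By the implicit function theorem, with parameter $\epsilon^{2/3}$, they have a unique local solution. It satisfies Eq.~(\ref{weakTf}). By the localization step, $\lat>0$ above this temperature and $\lat<0$ below it.

\emph{Global optimality.} At the zero-field critical point, $\Gamma(t)<t$ for all $t>0$, and $\Gamma''(0^+)=-2b^2V^3<0$. For nearby RS solutions, $\Gamma$ is therefore strictly concave on an interval $[q,q+\delta']$ of fixed length, and $\Gamma<t$ beyond it. If $\lat\ge0$, this proves condition (i) of Lemma~\ref{l2}.

The equilibrium at the critical point is unique, so all maximizers $\bar q'$ at nearby parameters are close to $T_0/J$. In that range $\partial_{\bar q'}^2\cP(\bar q',\delta_q)$ is close to $-bk/4<0$. The first derivative vanishes at $\bar q'=q+v$. So condition (ii) holds with $q'=q$. Together with Appendix~\ref{B}, this proves Theorem~\ref{t2}(a).

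\emph{The peak.} By Eq.~(\ref{H}), the local maximum of $\mathcal H$ in $p$ is
\[
\mathcal H_*=\epsilon^2+\theta^2/2+O(|\theta|^3+\epsilon^2|\theta|+\epsilon^4).
\]
The Morse lemma gives a smooth coordinate $\xi$ with $\mathcal H=\mathcal H_*-\xi^2$ and $\partial_p\xi=\sqrt2$ at the origin. The RS root is $\xi=\sqrt{\mathcal H_*}$. Since $1-A_2=k/2$ at the origin, Eq.~(\ref{chi3}) becomes
\[
\chi_3=L(\xi,\theta,\epsilon^2)/\xi,\qquad L(0)=(2\sqrt2\,T_0J^2)^{-1},
\]
with $L$ smooth. This is Eq.~(\ref{shape}). Along the branch,
\[
\xi^3\frac{d\chi_3}{d\theta}=L_\theta\mathcal H_*+\frac12(\xi L_\xi-L)\,\partial_\theta\mathcal H_*.
\]
The right side is $O(\epsilon^2)$ at $\theta=0$. Because $d\xi/d\theta$ is bounded, its $\theta$ derivative is close to $-L(0)/2$. It therefore has a single zero, at $\theta=O(\epsilon^2)$. This maximum is global, since $\chi_3$ stays bounded for $T\ge T_0+\delta$. $\square$

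\section{}\label{D}

We prove Theorems~\ref{t2}(b), \ref{t2}(c) and~\ref{t4}. In these regimes the cluster behaves as a two-level system.

\emph{Two-level systems.} For $\mu=\delta_q$ and $\tau=b(t-q)\ge0$, Girsanov's formula represents $X_t$ as $X_q+\tau\sigma+W_\tau$. Here $\sigma$ is drawn from the RS single-cluster measure. The $x$ derivatives of $\Phi$ are the cumulants of $\sigma$ given this observation.

By Eq.~(\ref{ito}), $\Gamma'/b$ and $\Gamma''/b^2$ are thus averages of functions of the Gibbs weights of $\sigma$. These functions vanish at point masses. They are also Lipschitz, uniformly in $\tau$. Indeed, their integrands are smooth and homogeneous of degree one in the products of the weights with the likelihoods $e^{\sigma W_\tau-\tau\sigma^2/2}$, and each likelihood has mean one.

Suppose that $\sigma$ takes two values differing by $2d$, with weights proportional to $e^{\pm x}$, and that $x$ is distributed according to a measure $\pi_0$. Then $\Gamma'/b=d^4I(d^2\tau)$, where
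\begin{equation}
I(\tau)=e^{-\tau/2}\int\pi_0(dx)\,\sech x\;\E\sech^3(x+W_\tau)\le e^{-\tau/2}I(0).\label{holder}
\end{equation}
The inequality holds if $\pi_0$ is Lebesgue measure or a centered Gaussian. It follows from H\"older's inequality, since adding $W_\tau$ does not increase $\int\sech^4x\,d\pi_0$. In the Gaussian case, $I(\tau)\le I(0)$ is the key step of Ref.~\cite{Chen}.

\emph{Reduction at low temperature.} Use units $\Delta=1$, and put $j=J^2$, $w=jq$ and $r=j\beta v$. We assume $jn^2\le1$. The fields $y_i=h_i+\sqrt w\,z+h$ have a Gaussian density $\rho(y)$. The cluster energies are $E_s=-y\cdot s+E_s^0$, where the constants $E_s^0$ contain the $K_{ij}$ and $r$. Let $e_1\le e_2$ be the two smallest excitation energies.

\begin{lemma}\label{l3}
Let $Y$ be a function of the differences of the $\beta E_s$. Let $Y_{ss'}(x)$ be its value when only the states $s,s'$ are kept, where $x=(E_{s'}-E_s)/2T$. Suppose that $|Y|\le Ce^{-e_1/2T}$, and that $|Y-Y_{ss'}|\le Ce^{-e_2/2T}$ when $s,s'$ are the two lowest states. Then, uniformly in the $E_s^0$,
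\begin{equation}
\E Y=T\sum_{\{s,s'\}}N_{ss'}\int Y_{ss'}(x)\,dx+O(T^2),\label{two}
\end{equation}
where $N_{ss'}=\int\rho(y)\,\delta\big(\frac{E_s-E_{s'}}2\big)\mathbf 1\{s,s'\text{ lowest}\}\,dy$ is bounded. The same holds with $\rho$ replaced by any of its $h$ derivatives.
\end{lemma}

\emph{Proof.} Three vertices of a cube are never collinear. So the two energy differences among any three states have a bounded joint density, and $\E e^{-e_2/2T}=O(T^2)$. We may therefore replace $Y$ by $Y_{ss'}$ for the two lowest states.

For each pair, choose $l$ with $s_l\ne s_l'$ and change variables from $y_l$ to $x$. The Jacobian is $T$. Now evaluate $\rho$ and the indicator at $x=0$. The density changes by $O(T|x|)$ times a Gaussian in the other coordinates. The indicator changes only if a third level lies within $CT|x|$ of $E_s$. This confines the other coordinates to finitely many slabs of width $O(T|x|)$. Since $|Y_{ss'}|\le Ce^{-|x|}$, both errors are $O(T^2)$. Only Gaussian bounds on $\rho$ and its gradient were used. $\square$

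The lemma applies to the functions giving $\Gamma'/b$ and $\Gamma''/b^2$, and to the cluster entropy $S$. It also applies to products of joint cumulants, of order at least two, of $\sigma$, $\sigma^2$ and $\beta E$.

\emph{Proof of Theorem~\ref{t2}(b).} Regard $\chi=\beta\E\kappa_2=\partial_h\E\langle\sigma\rangle$ and $U=\E\langle\sigma^2\rangle$ as functions of $(T,w,r,h)$. A superscript $(l)$ denotes $\partial_h^l$. These derivatives act on $\rho$, so they are bounded uniformly in $T$ and in all couplings. Moreover $\partial_w=\partial_h^2/2$ and $\partial_r\chi=U^{(2)}/2$. By Lemma~\ref{l3}, $U_r=\beta\E\Var(\sigma^2)/2$ is bounded, as are its $h$ derivatives. The RS equations read
\begin{equation}
w=j(U-T\chi),\qquad r=j\chi.\label{wr}
\end{equation}
For small $j$ they define a contraction when $T\le1$. When $T\ge1$, Eq.~(\ref{rs}) is a contraction because $b\le j$. So the RS solution is unique and $D\ne0$. By Theorem~\ref{t1} and Eq.~(\ref{Tlow}), it remains to treat a stable solution with $cj\le T\le n^2\sqrt j$.

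For $t\le\bar q$ we have $\tau\le bv=j\chi/T\le C$. Apply Lemma~\ref{l3} to $\Gamma''$, integrate, and use Eq.~(\ref{holder}) with Lebesgue measure:
\[
\frac{\Gamma'(t)-\Gamma'(q)}{bT}\le-I(0)\sum N_{ss'}d_{ss'}^4\big(1-e^{-d_{ss'}^2\tau/2}\big)+CT\tau.
\]
The $d_{ss'}$ are integers, and $\sum N_{ss'}d_{ss'}^4\ge c$ by Eqs.~(\ref{low}) and~(\ref{two}). For small $j$ the right side is negative when $0<\tau\le C$. This proves condition (i).

For condition (ii), note that at all $q\in[0,n^2]$ and all real $v$,
\begin{equation}
A_1=jT\chi^{(2)}/2,\qquad A_2=jU^{(2)}/2,\qquad A_3=jU_r/T\le C.\label{Ai}
\end{equation}
Along the line $(q+\delta,v+\alpha\delta)$, the second derivative of $F$ is
\[
\frac b2\big[A_1-2\alpha(1-A_2)-\alpha^2(1-A_3)\big].
\]
It is negative if we first fix $\alpha>0$ small and then take $j$ small. So $F$ has a strict maximum at $\delta=0$ on this line, which covers all $\bar q'\in[v-\alpha q,n^2]$. If $0\le\bar q'<v-\alpha q$, then $\bar q'<v=T\chi<n$. By Eq.~(\ref{fkg}), $\partial_{\bar q'}\cP(\bar q',\delta_0)=b(\E\langle\sigma^2\rangle-\bar q')/2>0$. These values of $\cP$ thus lie below the value at the end of the line. Lemma~\ref{l2} and Appendix~\ref{B} finish the proof. $\square$

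\emph{Proof of Theorem~\ref{t2}(c).} We return to the original units. By part (b) we may assume $\Delta\le C_nJ$. For $T\ge CJ$, Eq.~(\ref{rs}) is a contraction and Theorem~\ref{t1} applies. With Eq.~(\ref{Tlow}), only $cJ\le T\le CJ$ remains.

In this range $\beta\Delta$, $b$ and $\tau$ are bounded. As $C_n'\to\infty$, the mean weight of $\sigma\ne\pm n$ tends to zero uniformly. The limit is a two-level system with $d=n$ and a centered Gaussian $x$ of bounded variance. By Eq.~(\ref{holder}) and the Lipschitz property,
\[
[\Gamma'(t)-\Gamma'(q)]/b\le-c(1-e^{-\tau/2})+o(1)\tau,
\]
which proves (i). Also $A_3\to0$ uniformly for $\bar q'\in[0,n^2]$. So $\cP(\cdot,\delta_q)$ is strictly concave, which proves (ii). $\square$

\emph{Proof of Theorem~\ref{t4}.} Use units $\Delta=1$ again, so that $j\to0$ and $K_{ij}\to0$. Consider first small $T$, and let $o(1)$ refer to the joint limit $T,j,K_{ij}\to0$. Let $\varphi$ be the standard Gaussian density and $\varphi_0=1/\sqrt{2\pi}$.

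If two ground states differ at site $i$, then $|y_i|=o(1)$. Hence $N_{ss'}\to0$ unless $s$ and $s'$ differ at a single site. The sum over pairs differing at a given site tends to $\varphi(h)$, together with its $h$ derivatives. At $h=0$ this gives
\begin{equation}
\chi\to2n\varphi_0,\qquad\chi^{(2)}\to-2n\varphi_0,\qquad\chi^{(4)}\to6n\varphi_0,\qquad Q:=\beta\,\E\kappa_2^2\to\tfrac43n\varphi_0.
\end{equation}

Next we take $T$ derivatives at fixed $w$ and $r$. We have $\partial_T\chi=\partial_h^2\E S$, and $\int[\ln(2\cosh x)-x\tanh x]dx=\pi^2/6$. Lemma~\ref{l3} gives
\[
\partial_T\chi=O(T),\qquad\partial_T\chi^{(2)}=T\,[n\varphi_0\pi^2/2+o(1)].
\]
For $\partial_TU$, $T\partial_TU_r$ and $T\partial_TQ$, the two-level integrands are proportional to $x\sech^2x$, $(x\sech^2x)'$ and $(x\sech^4x)'$. Their integrals vanish. So these three quantities are $O(T)$, and so is $\partial_TU^{(2)}$. Finally, $\partial_rU_r$ and $\partial_rQ$ are $O(1/T)$.

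Differentiating Eq.~(\ref{wr}) along the branch now gives
\[
\frac{dw}{dT}=-j[2n\varphi_0+o(1)],\qquad\frac{dr}{dT}=O(jT+j^2).
\]
Thus $T\,dQ/dT=o(1)$, and $1-\lat=jQ/T$ is strictly decreasing at small $T$. For $T$ bounded away from zero, $\lat\to1$. So $\lat$ has a single zero, at $T_f\sim4n\varphi_0j/3$.

By Eq.~(\ref{Ai}), $D=(1-jU^{(2)}/2)^2+j\chi^{(2)}(T-jU_r)/2$. For small $T\ge T_f$ we obtain $D\to1$ and
\[
\frac{dD}{dT}=-n\varphi_0j+o(j),\qquad\frac{d\ln|\chi^{(2)}|}{dT}=3n\varphi_0j-\frac{\pi^2}4T+o(T+j).
\]
Since $\chi_3=-\chi^{(2)}(3/D-2)/6$,
\begin{equation}
\frac{d\ln\chi_3}{dT}=6n\varphi_0j-\frac{\pi^2}4T+o(T+j).\label{slope}
\end{equation}

For $T\ge\delta>0$, the function $\chi_3/\beta^3$ is smooth in $(\beta,j,K_{ij})$, including at $\beta=0$. It converges, with its derivatives, to the value for free spins, for which
\[
\chi_3=\frac n{6\pi}\int u^2e^{-u^2/2}\frac{\pi uT/2}{\sinh(\pi uT/2)}\,du.
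\]
For this function $\beta^{-2}\partial_\beta\chi_3>0$ on $0\le\beta\le1/\delta$. So $\chi_3$ decreases with $T$ on $T\ge\delta$ when $\Delta$ is large. Equation~(\ref{slope}) then forces $T^*\sim24n\varphi_0j/\pi^2$, and $T^*/T_f\to18/\pi^2$.

By stationarity of $F$, the entropy per cluster is $\E S-j\chi^2/4$. Lemma~\ref{l3} and the estimates above give $C_{\rm m}=O(T)$ at small $T$. For $T\ge\delta$, $C_{\rm m}$ converges uniformly to $n\E[(z/T)^2\sech^2(z/T)]$. As a function of $\ln T$, this limit is a convolution of two log-concave functions, so it is log-concave. It is also analytic and vanishes at both ends. It therefore has a unique maximizer $t_*$, and $T^{**}\to t_*$. $\square$

\section{}\label{E}

We prove Theorem~\ref{t5}, with $T=1$.

\emph{The cluster.} A \emph{unit} consists of a core spin $s_0$ and a block of $\ell$ spins. The core is coupled with strength $K$ to one spin of the block. Let $\varsigma$ be the total moment of the unit, and define the even function
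\[
\Lambda(y_1,y_2)=\E\ln\langle e^{y_1s_0+y_2\varsigma}\rangle_{\rm unit}.
\]
Let the couplings inside the block tend to infinity, and then let $\Delta\to0$ with $\Delta\sqrt\ell\to\infty$. The block is pinned with a random sign. So $\Lambda(y,0)$ tends, with its derivatives, to $\frac12\ln(1+\sinh^2y/\cosh^2K)$. For large $K$, the limit of $2\Lambda(y,0)/y^2$ at $y=2K$ is about $1/(2K)$. This exceeds its value $\sech^2K$ at $y=0$.

We can therefore fix a unit with finite couplings, and $\Delta>0$, such that
\[
\frac1{g_c}:=\max_y\frac{2\Lambda(y,0)}{y^2}>\partial_1^2\Lambda(0,0).
\]
The maximum is attained at some $y_0>0$, where $\partial_1\Lambda=y_0/g_c$. By the FKG inequality, $m_0:=\partial_2\Lambda(y_0,0)>0$.

The cluster consists of $M$ units, with a coupling $g/M$ between every two cores. We set
\[
g=(1-\eta)g_c,\qquad J=\zeta/M,\qquad\eta=\zeta^{3/2},
\]
and take first $\zeta$ small and then $M$ large. Constants $c,C$ now depend only on the unit. Let $p_1=\E\ln Z_{\rm unit}$.

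\emph{A stable solution exists.} Let $q,v\le C_0M$, with $C_0$ fixed below. For small $\zeta$, the number $\alpha=Mbv\le C_0\zeta^2$ is much smaller than $\eta$, and $x=\sqrt{bq}\,z$ has variance at most $1/M$. A Hubbard--Stratonovich transformation makes the units independent given a variable $\xi\in\mathbb R^2$. Its density is proportional to
\begin{equation}
\exp\Big[\sum_{l=1}^M\Lambda_l(\sqrt g\,\xi_1,\sqrt\alpha\,\xi_2+x)-\frac M2|\xi|^2\Big],\label{HS}
\end{equation}
where $\Lambda_l$ is the unaveraged version of $\Lambda$ for unit $l$.

At $x=0$ the mean exponent is at most $-M\eta|\xi|^2/4$. This follows from the definition of $g_c$, the bound $|\partial_2\Lambda(y)|\le C|y|$, and $\alpha\ll\eta$. Since $g_c\partial_1^2\Lambda(0,0)<1$, its Hessian is at most $-2cM$ on a ball whose radius does not depend on $\zeta$.

The $\Lambda_l$ are independent, vanish at the origin, and have bounded derivatives. We apply Hoeffding's inequality on a finite net, and the Gaussian tail bound to $x$. Outside an event of exponentially small probability in $M$, the exponent in Eq.~(\ref{HS}) then has Hessian at most $-cM$ on the ball, and the weight outside the ball is exponentially small.

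The gradient of the exponent at $\xi=0$ is a sum of $M$ independent, centered, bounded terms, plus $O(M|x|)$. Its fourth moment is at most $CM^2$. Strong concavity therefore gives $\E\langle|\xi|^4\rangle\le C/M^2$. Given $\xi$, the moment $\sigma$ is a sum of $M$ independent bounded variables, with mean $\sum_l\partial_2\Lambda_l(0)+O(M|\xi|+M|x|)$. Hence, for large $M$,
\[
\E\langle\sigma^4\rangle\le C_1M^2,
\]
with $C_1$ independent of $C_0$ and $\zeta$.

Choose $C_0=\sqrt{C_1}$. The RS equations then map $[0,C_0M]^2$ into itself, and Brouwer's theorem gives a solution. For it, $1-\lat$ and all $|A_i|$ are at most $Cb\,\E\langle\sigma^4\rangle\le C\zeta^2$. So $\lat$ and $D$ are as close to 1 as we wish.

\emph{Every stable solution has $F\le Mp_1+o(M)$.} Stability gives $\E\kappa_2^2\le M^2/\zeta^2$ and $v\le M/\zeta$. The covariances $\Cov(s_i,\sigma)$ lie in $[0,\sqrt{\kappa_2}]$ and sum to $\kappa_2$. By the Gaussian Poincar\'e inequality, the variance of $\kappa_1$ over the $h_i$ is on average at most $\Delta^2\E\kappa_2^{3/2}=o(M^2)$.

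Let $\phi(z)$ be the average of $\kappa_1/M$ over the $h_i$. It is odd and bounded by $\ell+1$, and
\[
\E\phi^2=q/M^2-o(1),\qquad\E\phi'^2\le bq\,\E\kappa_2^2/M^2\le q/M^2.
\]
So the Hermite components of $\phi$ of degree above one tend to zero in $L^2$. A uniformly bounded function can approach a linear one only if the slope tends to zero. Hence $q=o(M^2)$, and $bq\to0$.

By convexity in $a$, and since $|\kappa_1|\le n=M(\ell+1)$,
\[
F\le\E\psi(0,0)+n\sqrt{bq}+\tfrac12bv(q+v)=\E\psi(0,0)+o(M).
\]
Laplace's method for Eq.~(\ref{HS}), with $\alpha=x=0$, gives $\E\psi(0,0)=Mp_1+o(M)$.

\emph{The true free energy is lower.} Choose signs $\varepsilon_\nu$ successively by $\varepsilon_\nu={\rm sign}\sum_{\lambda<\nu}J_{\lambda\nu}\varepsilon_\lambda$. They are independent of the RFs, and $\E\sum_{\nu<\lambda}J_{\nu\lambda}\varepsilon_\nu\varepsilon_\lambda\ge cJN$. As a trial state, give each unit of cluster $\nu$ independently its own Gibbs measure, tilted by $e^{\varepsilon_\nu y_0s_0}$.

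In the Gibbs variational principle, each unit contributes $p_1+\Lambda(y_0,0)-y_0^2/g_c=p_1-y_0^2/(2g_c)$ on average. The core couplings add $(M-1)(1-\eta)y_0^2/(2g_c)$ per cluster. The intercluster couplings add at least $cJ(m_0M)^2$. Therefore
\[
-\beta f\ge Mp_1+M\Big(c\,m_0^2\zeta-\frac{y_0^2}{2g_c}\zeta^{3/2}\Big)-O(1).
\]
For small $\zeta$ and large $M$ this exceeds $F$ at every stable solution. So no equilibrium is RS. $\square$

\end{document}
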